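# Identification of structural shocks in multidimensional data without zero restrictions or invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural autoregressions for matrix and tensor data use a Kronecker structure to save parameters, and then identify the shocks by assuming invertibility and adding zero restrictions. We show that low rank can identify the shocks by itself. Suppose the response of $n$ series to each shock has tensor rank at most $r$ at every horizon, and let $d\le n-2$ be the dimension of the set of such responses. Then the autocovariances determine almost every structural moving average with at most $n^2/d-n$ shocks, apart from their order, sign and dating. The shocks may be Gaussian and homoskedastic, and they may outnumber the series. Across horizons we impose only a bound on the decay of the responses. The conclusion fails with $n^2/d+n$ or more shocks, so the threshold is $n^2/d$ to within $n$. With 20 countries, 10 variables and separable responses, 200 series identify up to 1,225 shocks. For finite lags we also obtain a root-$T$ estimator and confidence intervals that are robust to local violations of low rank at all horizons, including impact.

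## 1 Introduction

Macroeconomic series are often indexed by several classifications at once, such as country, sector and variable. Matrix and tensor autoregressions exploit this by writing their coefficients as Kronecker products (Chen, Xiao and Yang, 2021), and structural versions have appeared recently (Moreira Lara, Prüser and Hanck, 2026; van der Sluis, 2026). In van der Sluis (2026), the Kronecker structure reduces the unknown rotation of the shocks to one rotation per dimension. Each of these is then fixed by zero restrictions in the manner of Rubio-Ramírez, Waggoner and Zha (2010), for example by ordering the countries recursively.

This approach rests on three assumptions that are hard to defend in a multicountry system. The first is the zero restrictions. The second is invertibility, which can fail when agents receive news about the future (Hansen and Sargent, 1991; Lippi and Reichlin, 1994; Leeper, Walker and Yang, 2013). The third is that there are exactly as many shocks as series. Once these assumptions are dropped, the second moments of an otherwise unrestricted model do not identify its impulse response functions (IRFs); see Plagborg-Møller (2019).

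This paper shows that with multidimensional data all three can be dropped. We keep one implication of the first-order Kronecker model: the response to a shock at a given horizon, arranged as a matrix or tensor, has low rank. Every shock has its own profiles, and these change freely with the horizon. Theorem 1 shows that almost every such model is globally identified from its autocovariances when the number of shocks is at most about $n^2/d$, and that this bound is sharp. For square matrix data with rank-one responses, the bound is about $n^{3/2}/2$.

The intuition is that mixing two shocks, or one shock with its own lags, adds up different low-rank responses and so raises the rank. Making this rigorous is difficult when shocks outnumber series, because the equivalent moving averages then form an infinite-dimensional family, and we must exclude all its members, however degenerate. We pass to limits of the autocovariances at distant lags, filter out one shock of a rival model, and compare the number of degrees of freedom per horizon in the two models. The limits are right limits in the sense of Breuer and Simon (2011), and the count is a form of metric mean dimension (Lindenstrauss and Weiss, 2000). To carry it out we degenerate tangent spaces to coordinate subspaces, a device from the study of secant varieties (Catalisano, Geramita and Gimigliano, 2002; Draisma, 2008).

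The existing literature handles non-invertibility with other information. Gouriéroux, Monfort and Renne (2020) and Velasco (2023) use non-Gaussian shocks, and Van Eeghem, Sørensen and De Lathauwer (2017) use independence of the inputs in underdetermined filters of finite length. Plagborg-Møller and Wolf (2022) use external instruments. Chen et al. (2021) and Hecq, Ricardo and Wilms (2026) derive the low rank of responses as a property of matrix autoregressions. To our knowledge, it has not been shown to identify the shocks. The closest mathematical results are in phase retrieval. Edidin (2019) removes root flips from a finite scalar signal by an algebraic constraint. Bendory, Dym, Edidin and Suresh (2024) recover a finite-dimensional signal from second moments when it lies in a generic linear translate of a small semialgebraic set. Our constraint set is fixed, and our parameter is infinite-dimensional.

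We add three further results. Theorem 2 covers finite lags and VARMA models. Theorem 3 covers square systems, including Kronecker responses whose profiles are shared across shocks. Theorem 4 gives robust confidence intervals by the method of Armstrong and Kolesár (2021).

Section 2 sets out the model, Section 3 states the identification results, Section 4 treats inference, and Section 5 concludes. Proofs are in the Appendix.

**Notation.** We write $|\cdot|$ for the Euclidean or Frobenius norm, $e_i$ for a coordinate vector, and $\mathbb R^B$ for the span of $\{e_i:i\in B\}$. The product $x\wedge y=xy'-yx'$ vanishes exactly when $x$ and $y$ are linearly dependent. A prime denotes transposition without conjugation. The constant $C$ may change from line to line.

## 2 Methodology

Let $y_t\in\mathbb R^n$ be the vectorization of an $n_1\times\cdots\times n_N$ tensor, where $N\ge2$, $n_k\ge2$ and $n=\prod_kn_k$. The model is the structural moving average

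$$
y_t=\sum_{a=1}^m\sum_{h=0}^\infty\theta_{a,h}\,\varepsilon_{a,t-h},\tag{2.1}
$$

where $\varepsilon_t\in\mathbb R^m$ is white noise with identity covariance matrix. The vector $\theta_{a,h}$ is the response to shock $a$ at horizon $h$. We write $\theta_a(z)=\sum_h\theta_{a,h}z^h$, and let $\Theta(z)=\sum_h\Theta_hz^h$ be the matrix with these columns. The autocovariances are

$$
\Gamma_s(\theta)=\sum_{a=1}^m\sum_{h=0}^\infty\theta_{a,h+s}\,\theta_{a,h}',\qquad s\ge0.\tag{2.2}
$$

With Gaussian shocks they determine the distribution of the data.

Fix a rank $r\ge1$ and define

$$
\varphi(\beta)=\sum_{l=1}^r\beta^{(l,N)}\otimes\cdots\otimes\beta^{(l,1)},\qquad\beta^{(l,k)}\in\mathbb R^{n_k},
$$

where $\beta\in\mathbb R^p$ stacks all the profiles. Let $\mathcal X\subset\mathbb R^n$ be the smallest real algebraic set containing the range of $\varphi$. Its dimension $d$ is the largest rank of the Jacobian $D\varphi$. For $N=2$, $\mathcal X$ is the set of matrices of rank at most $r$, and $d=r(n_1+n_2-r)$. For $r=1$, $d=1+\sum_k(n_k-1)$.

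**Assumption 1.** Every $\theta_{a,h}$ lies in $\mathcal X$, and $d\le n-2$.

For $r=1$, the inequality excludes only $2\times2$ data.

### 2.1 Examples

**Example 1 (Kronecker autoregression).** In the first-order model of van der Sluis (2026), shock $a=(i_1,\dots,i_N)$ has responses

$$
\theta_{a,h}=\bigotimes_kB_k^hA_{0,k}^{-1}e_{i_k}.
$$

These have rank one. In addition, $m=n$, the profiles are shared across shocks, and they follow a linear recursion in $h$. Model (2.1) drops these three additional restrictions.

**Example 2 (A multicountry model with news).** Let rows be countries and columns be variables, and take $r=1$. The response of variable $j$ in country $i$ is the product of an exposure of that country and an effect on that variable. Both depend on the shock and the horizon. A shock may start in one country and spread, and its main effect may come long after its announcement. Global and regional shocks may coexist with domestic ones, so that $m>n$.

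### 2.2 Identification

Reordering the shocks, changing their signs or shifting their dates leaves (2.2) unchanged.

**Definition 1.** An array $\tilde\theta$ is a *relabeling* of $\theta$ if, after a permutation of the shocks, $\tilde\theta_a(z)=\pm z^{j_a}\theta_a(z)$ for integers $j_a$. The array $\theta$ is *identified* in a class if every member of the class with the same autocovariances is a relabeling of $\theta$.

Fix a positive, nonincreasing, summable sequence $w$ with $w_{h+1}/w_h\to\rho\in(0,1]$. Examples are $w_h=\rho^h$ with $\rho<1$, and $w_h=(1+h)^{-2}$. The parameter space is

$$
\mathcal C_m(w)=\Big\{\theta:\ \theta_{a,h}\in\mathcal X\text{ for }a\le m,\ h\ge0,\quad\sup_{a,h}|\theta_{a,h}|/w_h<\infty\Big\}.
$$

Since responses may be zero, it contains the models with fewer than $m$ shocks. This space has no Lebesgue measure, so we define "almost every" through a class of distributions.

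**Definition 2.** A distribution on $\mathcal C_m(w)$ is *diffuse* if $\theta_{a,h}=w_h\varphi(\beta_{a,h})$, where:

1. the $\beta_{a,h}$ are independent, uniformly bounded, and have densities on $\mathbb R^p$;
2. there are open balls $O_1,\dots,O_m$ and $c>0$ such that the density of $\beta_{a,h}$ is at least $c$ on $O_a$ for all large $h$.

Independent uniform draws from a ball are one example. A diffuse distribution may also be concentrated arbitrarily close to the responses in Example 1, if $w$ decays more slowly than they do. Only the true parameter is drawn at random. Its rivals range over all of $\mathcal C_m(w)$.

### 2.3 A comparison to alternative models

Dynamic factor models also restrict the cross section, but they do so by having few shocks. With $m<n$, non-invertibility is generically absent (Anderson and Deistler, 2009), although the rotation remains. Assumption 1 restricts each response and leaves the spectral density free to have full rank.

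Zero restrictions are linear, so imposing the same ones on every shock removes no rotation. We impose the same restriction on every shock, and it identifies because $\mathcal X$ is not a linear space. As with identification through heteroskedasticity, the economic names of the shocks must be assigned afterwards.

## 3 Properties of IRFs

For a positive integer $k$, let

$$
M(k)=n\lfloor k/d\rfloor+(k\bmod d).
$$

**Theorem 1.** *Let Assumption 1 hold.*

*(i) If $m\le M(n-1)$, then under every diffuse distribution $\theta$ is almost surely identified in $\mathcal C_m(w)$. This covers all $m\le n^2/d-n$.*

*(ii) If $m\ge n(\lfloor n/d\rfloor+1)$, then under some diffuse distribution $\theta$ almost surely lies on a curve in $\mathcal C_m(w)$ along which all autocovariances are constant, and so is not identified. This covers all $m\ge n^2/d+n$.*

Assumption 1 implies $M(n-1)>n$. Hence any rank restriction that removes at least two degrees of freedom identifies more shocks than there are series. Part (i) also identifies $m$ as the smallest number of shocks consistent with the data.

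The proof of Theorem 1 uses distant horizons. The next result shows that a few lags are enough for almost the same number of shocks. Let $\mathcal C_{m,q}$ be the class of arrays with $\theta_{a,h}\in\mathcal X$ for $h\le q$ and $\theta_{a,h}=0$ for $h>q$. In this class, "almost every" refers to Lebesgue measure on the $\beta_{a,h}$, with $\theta_{a,h}=\varphi(\beta_{a,h})$.

**Theorem 2.** *Let Assumption 1 hold and let $q\ge1$.*

*(i) Almost every $\theta$ is identified in $\mathcal C_{m,q}$ if*

$$
m<\min\Big\{M(n-d+1),\ nq,\ \prod_k\tfrac12n_k(n_k+1)\Big\}.\tag{3.1}
$$

*(ii) If $m\ge n^2/d$, almost no $\theta$ is identified in $\mathcal C_{m,q}$.*

The first term in (3.1) exceeds $n^2/d-2n$. The last term is redundant when $d\ge2^N$, which always holds for matrix data under Assumption 1. Table 1 evaluates the bounds.

**Table 1.** Numbers of shocks. The last column applies when $q>m/n$.

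| Format | $r$ | $n$ | $d$ | Theorem 1(i): identified up to | Theorem 1(ii): fails from | Theorem 2(i): identified up to |
|---|---|---|---|---|---|---|
| $5\times4$ | 1 | 20 | 8 | 43 | 60 | 24 |
| $5\times3\times4$ | 1 | 60 | 10 | 309 | 420 | 300 |
| $20\times10$ | 1 | 200 | 29 | 1,225 | 1,400 | 1,026 |
| $20\times10$ | 3 | 200 | 81 | 437 | 600 | 238 |

**Remark 1.** For $m\ge n$, Theorem 2(i) extends to stable VARMA models $y_t=\sum_{l=1}^{p_0}\Phi_ly_{t-l}+u_t$, with unrestricted $\Phi_l$ and with $u_t$ a moving average in $\mathcal C_{m,q}$. The autocovariances of $y_t$ satisfy $\Gamma^y_{q+i}=\sum_l\Phi_l\Gamma^y_{q+i-l}$ for $i=1,\dots,p_0$. At $\Phi=0$ the matrix of this system is block triangular with diagonal blocks $\Theta_q\Theta_0'$, which are generically nonsingular. Its determinant is analytic on the connected set of stable parameters, so it is nonzero almost everywhere. This identifies $\Phi$, and then the autocovariances of $u_t$.

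When $m=n$, the rivals need not obey the same decay bound as the truth. We can then also treat profiles that are shared across shocks, as in Example 1:

$$
\Theta_h=(A_{h,N}\otimes\cdots\otimes A_{h,1})\Lambda,\qquad A_{h,k}\in\mathbb R^{n_k\times n_k}.\tag{3.2}
$$

Here $\Lambda$ is a positive diagonal matrix of shock standard deviations. We arrange its diagonal as an $n_1\times\cdots\times n_N$ array. A *slice in mode $k$* is the subarray obtained by fixing the $k$-th index.

**Theorem 3.** *Let $m=n$. Draw the parameters ($\beta_{a,h}$ in part (i), $A_{h,k}$ in part (ii)) from any distribution whose finite-dimensional marginals have densities and under which $\Theta_h$ decays geometrically. The following hold almost surely.*

*(i) If $d<n$, then $\theta_{a,h}=\varphi(\beta_{a,h})$ is identified among all models with $n$ shocks whose responses lie in $\mathcal X$ and decay at some geometric rate.*

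*(ii) Under (3.2), every geometrically decaying $\tilde\Theta$ of the form (3.2) with the same autocovariances satisfies $\tilde\Theta(z)=z^j\Theta(z)P$, with $j\ge0$ and $P$ constant and orthogonal. If $\Lambda=\tilde\Lambda=I$, then $P=P_N\otimes\cdots\otimes P_1$ with orthogonal factors. If $\tilde\Lambda$ is unrestricted, then $\Theta$ is identified in this class if and only if no two slices of $\Lambda$ in the same mode are proportional.*

With equal variances, generic Kronecker responses therefore leave only one rotation per mode, whether or not the model is invertible. This is the indeterminacy that the rank condition of van der Sluis (2026, Theorem 1) removes. With sufficiently unequal variances, no zero restrictions are needed. That last step is the cross-sectional form of the arguments of Sentana and Fiorentini (2001) and Rigobon (2003).

**Remark 2.** The exceptional sets in these theorems are not empty. The exact model of Example 1 is not identified without further restrictions, because it can be rotated within each mode.

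### 3.1 Estimation of structural IRFs

Let $\hat\Gamma_s=T^{-1}\sum_{t=1}^{T-s}y_{t+s}y_t'$. For a constant $K$, let $\hat\theta$ minimize

$$
\sum_{s\ge0}2^{-s}\,|\hat\Gamma_s-\Gamma_s(\tilde\theta)|
$$

over all $\tilde\theta\in\mathcal C_m(w)$ with $|\tilde\theta_{a,h}|\le Kw_h$.

**Proposition 1.** *Suppose the shocks are i.i.d., $\theta$ is identified in $\mathcal C_m(w)$, and $|\theta_{a,h}|\le Kw_h$. Then the $\ell^1$ distance from $\hat\theta$ to the set of relabelings of $\theta$ tends to zero in probability.*

## 4 Robust inference

Low rank may hold only approximately. Van der Sluis (2026) allows local departures from separability in the propagation of shocks, and excludes them on impact because they would undermine identification. In our model, departures at all horizons can be treated as bias.

Fix $q$, stack the responses in a vector $\theta$, and let $\gamma(\theta)$ stack $\Gamma_0,\dots,\Gamma_q$. The data are generated by

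$$
\theta_T=\theta+T^{-1/2}\Delta,\qquad\theta\in\mathcal C_{m,q},\quad|\Delta|\le c,
$$

where $\Delta\in\mathbb R^{nm(q+1)}$ is otherwise unrestricted. For a positive definite $W$, let $\hat\theta$ minimize $(\hat\gamma-\gamma(\tilde\theta))'W(\hat\gamma-\gamma(\tilde\theta))$ over $\mathcal C_{m,q}$. In both $\theta$ and $\hat\theta$, we order the shocks by the norm of the impact response and make its first entry nonnegative.

Let $G=D\gamma(\theta)$, and let the columns of $J$ be a basis of the tangent space of $\mathcal C_{m,q}$ at $\theta$. For a response of interest $v'\theta_T$, define

$$
H=J(J'G'WGJ)^{-1}J'G'W,\qquad\sigma^2=v'HVH'v,\qquad\bar b=c\,|(HG-I)'v|,
$$

where $V$ is the asymptotic variance of $\sqrt T\hat\gamma$. Let $\mathrm{cv}_\alpha(x)$ be the $1-\alpha$ quantile of $|\mathcal N(x,1)|$.

**Theorem 4.** *Let Assumption 1 and (3.1) hold, and let the shocks be i.i.d. with finite fourth moments. For almost every $\theta$, uniformly over $|\Delta|\le c$,*

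$$
\sqrt T(\hat\theta-\theta_T)-(HG-I)\Delta\ \to_d\ \mathcal N(0,HVH').
$$

*Suppose also that $\sigma>0$, and that $\hat\sigma$ and $\hat{\bar b}$ are computed from $\hat\theta$ and a uniformly consistent estimator of $V$. Then the interval*

$$
v'\hat\theta\pm\mathrm{cv}_\alpha(\hat{\bar b}/\hat\sigma)\,\hat\sigma/\sqrt T
$$

*covers $v'\theta_T$ with asymptotic probability at least $1-\alpha$, uniformly over $|\Delta|\le c$.*

The construction is that of Armstrong and Kolesár (2021). Theorem 2 and its proof supply the identification and rank conditions it requires.

## 5 Conclusion

In multidimensional data, low rank of the impulse responses generically identifies the shocks from second moments. It does so without zero restrictions or invertibility, for up to about $n^2/d$ shocks. Our results do not measure how strong this identification is in samples of macroeconomic size, and it will be weak near Example 1. The estimators also require a nonconvex minimization. Inference under weak identification and efficient computation remain open.

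## Appendix: Proofs

### A.1 Auxiliary results

We use three published results.

**(F1)** A bounded subset of a real algebraic set of dimension $d$ can be covered by $(C/\epsilon)^d$ sets of diameter at most $\epsilon$, for $0<\epsilon<1$ (Yomdin and Comte, 2004, Chapter 5).

**(F2)** *Trisecant lemma.* Suppose an irreducible complex projective variety spans its ambient space and has codimension at least $j$. Then the span of $j$ general points of the variety meets it only in those points (Chiantini and Ciliberto, 2002, Proposition 2.6).

**(F3)** Let $Y$ be an irreducible complex algebraic cone of dimension $e$. Suppose the Gauss map of its projectivization, which sends a smooth point to its tangent space, is generically finite. Suppose also that the sums of $m+1$ points of $Y$ form a set of dimension $(m+1)e$. Then a general sum of $m$ points of $Y$ has only one expression as such a sum, up to order. This is Massarenti and Mella (2024, Theorem 1.5), applied in the span of $Y$, with (F2) used to pass from secant planes to points. We need it only for Theorems 2 and 4.

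Call $\beta$ *regular* if $\mathcal T(\beta)=\operatorname{range}D\varphi(\beta)$ has dimension $d$. We call the $n$ coordinates *cells* and identify them with the group $\mathbb Z_{n_1}\times\cdots\times\mathbb Z_{n_N}$, the first coordinate being $0$. The range of $\varphi$ contains every $e_i$, so it spans $\mathbb R^n$.

**Lemma 1.** *There is a set $B$ of $d$ cells, with $0\in B$, such that for every cell $i$ the pair $(e_i,\mathbb R^{B+i})$ is a limit of pairs $(\varphi(\beta),\mathcal T(\beta))$ with $\beta$ regular.*

*Proof.* A Kronecker product $g$ of nonsingular matrices acts on the profiles, with $\varphi(g\beta)=g\varphi(\beta)$ and $\mathcal T(g\beta)=g\mathcal T(\beta)$. Choose a regular $\beta$ for which $\varphi(\beta)$ has first entry one. Let $B$ be the set of leading positions of an echelon basis of $\mathcal T(\beta)$. Homogeneity gives $\varphi(\beta)\in\mathcal T(\beta)$, so $0\in B$.

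The matrix $g_\tau=\operatorname{diag}(1,\tau,\dots,\tau^{n-1})$ is a Kronecker product of diagonal matrices. As $\tau\to0$, we have $g_\tau\varphi(\beta)\to e_0$ and $g_\tau\mathcal T(\beta)\to\mathbb R^B$. Translation by $i$ is a Kronecker product of cyclic permutations, which gives the other cells. ∎

We use the following *design* for $m$ shocks. List the cells so that the first two give different translates of $B$, which is possible because $0<d<n$. Assign cells $i(1),\dots,i(m)$ to the shocks by cycling through the list, and put

$$
S_i=\{a:\ i\in B+i(a)\}.
$$

A full cycle covers each cell exactly $d$ times. Hence

$$
\sum_i|S_i|=md,\qquad|S_i|\ge d\lfloor m/n\rfloor,\qquad|S_i|\le k\ \text{ if }m\le M(k).\tag{A.1}
$$

If $m\ge2$, then $0<|S_i|<m$ for some $i$.

**Lemma 2.** *Let $m\le M(n-1)$, and let every $\min(m,n)$ of the vectors $\kappa_1,\dots,\kappa_m\in\mathbb C^n$ be linearly independent. Let $\tilde\kappa\in\mathbb C^n$ satisfy $\kappa_a\wedge\tilde\kappa\ne0$ for all $a$. Then, for $(\beta_1,\dots,\beta_m)$ outside a proper algebraic subset of $\mathbb R^{pm}$, the map*

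$$
(\delta_a)_a\mapsto\sum_a\delta_a\otimes(\kappa_a\wedge\tilde\kappa)
$$

*on the complexification of $\bigoplus_a\mathcal T(\beta_a)$ has rank greater than $(m-1)d$.*

*Proof.* Call a set $S$ of shocks *bad* if $\tilde\kappa\in\operatorname{span}\{\kappa_a:a\in S\}$, and let $\nu_k$ be the number of bad sets of size $k$. Fix $1\le k\le\min(m,n-1)$. Let $P$ count the pairs $(S,a)$ such that $S$ is bad of size $k$, $a\in S$, and $S\setminus\{a\}$ is not bad. Then

$$
P\ge2\nu_k,\qquad P\le\binom m{k-1}-\nu_{k-1},\qquad k\nu_k-P=(m-k+1)\nu_{k-1}.
$$

The first relation holds because the unique expansion of $\tilde\kappa$ in a bad set has at least two nonzero terms. For the second, let $|R|=k-1$ and suppose that $R\cup\{a\}$ and $R\cup\{b\}$ are distinct bad sets of size $k$. Their union indexes $k+1\le n$ independent vectors, so $R$ is bad. The third relation counts the pairs for which $S\setminus\{a\}$ is bad.

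Eliminating $\nu_{k-1}$ gives $(m-k)P+k\nu_k\le k\binom mk$. Therefore

$$
\nu_k\Big/\binom mk\le\frac k{2m-k}\le\frac km,\tag{A.2}
$$

and the last inequality is strict for $k<m$.

Permute the shocks in the design uniformly at random. By (A.1) and (A.2), the expected number of cells $i$ with $S_i$ bad is less than $\sum_i|S_i|/m=d$ when $m\ge2$. When $m=1$ there are no bad sets. So some permutation has fewer than $d$ such cells.

For that permutation, replace $\mathcal T(\beta_a)$ by $\mathbb R^{B+i(a)}$. The map then splits over cells into the maps

$$
(\delta_{a,i})_{a\in S_i}\mapsto\Big(\sum_{a\in S_i}\delta_{a,i}\kappa_a\Big)\wedge\tilde\kappa.
$$

Each has a one-dimensional kernel if $S_i$ is bad, and is injective otherwise. The total rank thus exceeds $md-d$. By Lemma 1 and lower semicontinuity of rank, the same holds at some regular $\beta_1,\dots,\beta_m$. Writing $\delta_a=D\varphi(\beta_a)v_a$, we obtain a minor of order $(m-1)d+1$ that is a nonzero polynomial in the $\beta_a$. ∎

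### A.2 Proofs for global identification

**Proof of Theorem 1(i).** The following properties hold almost surely.

- **(P1)** Every $\min(m,n)$ of the vectors $\theta_{a,0}$ are linearly independent.
- **(P2)** If $h\ge1$ and $c,c'\ne0$, then $c\theta_{a,0}+c'\theta_{a,h}\notin\mathcal X$.
- **(P3)** For every array with $\beta^*_{a,s}\in O_a$, $s\ge0$, there are $s_j\to\infty$ such that $\beta_{a,s_j+s}\to\beta^*_{a,s}$ for all $a$ and $s$.

(P1) holds because the range of $\varphi$ spans $\mathbb R^n$. (P2) is (F2) with $j=2$, since $d\le n-2$. For (P3), apply the second Borel–Cantelli lemma to disjoint blocks of horizons. Each finite array of rational points of the balls is approximated, to each accuracy $1/j$, by infinitely many blocks. These countably many events imply (P3).

Fix $\theta$ with these properties, and let $\tilde\theta\in\mathcal C_m(w)$ have the same autocovariances. The rest of the proof is deterministic.

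*Step 1: limits at distant lags.* Put $\kappa_{a,h}=\rho^h\theta_{a,h}$ and $\tilde\kappa_{b,h}=\rho^h\tilde\theta_{b,h}$, with power series $\kappa_a(z)$ and $\tilde\kappa_b(z)$. Take any array $\xi_{a,s}\in\varphi(O_a)$. By (P3), $\theta_{a,s_j+s}/w_{s_j+s}\to\xi_{a,s}$ along some sequence $s_j$. The vectors $\tilde\theta_{b,h}/w_h$ lie in a compact set $\mathcal X_0\subset\mathcal X$. Along a subsequence, therefore, $\tilde\theta_{b,s_j+s}/w_{s_j+s}\to\tilde\xi_{b,s}\in\mathcal X_0$ for all $b$ and $s$.

Divide $\Gamma_{s_j+s}(\theta)=\Gamma_{s_j+s}(\tilde\theta)$ by $w_{s_j+s}$. The ratios $w_{s_j+s+h}/w_{s_j+s}$ are at most one and tend to $\rho^h$. Dominated convergence gives

$$
\sum_{a=1}^m\sum_{h\ge0}\xi_{a,s+h}\otimes\kappa_{a,h}=\sum_{b=1}^m\sum_{h\ge0}\tilde\xi_{b,s+h}\otimes\tilde\kappa_{b,h},\qquad s\ge0.\tag{A.3}
$$

Thus every $\xi$ has a partner $\tilde\xi$, with values in the fixed set $\mathcal X_0$, that satisfies (A.3).

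*Step 2: filtering out one rival shock.* We claim that for each $b$ there is an $a$ with $\kappa_a(z)\wedge\tilde\kappa_b(z)\equiv0$. Suppose this fails for $b=1$. Define

$$
\lambda_a(z)=\kappa_a(z)\wedge\tilde\kappa_1(z),\qquad\tilde\lambda_b(z)=\tilde\kappa_b(z)\wedge\tilde\kappa_1(z).
$$

These series have summable coefficients, and $\tilde\lambda_1=0$. In (A.3), replace $s$ by $s+l$, take the wedge of the second factor with $\tilde\kappa_{1,l}$, and sum over $l\ge0$. This gives

$$
\sum_{a=1}^m\sum_{h\ge0}\xi_{a,s+h}\otimes\lambda_{a,h}=\sum_{b=2}^m\sum_{h\ge0}\tilde\xi_{b,s+h}\otimes\tilde\lambda_{b,h},\qquad s\ge0.\tag{A.4}
$$

The right side has only $m-1$ shocks. We show that the left side varies too much for this to be possible.

By (P1), and since no $\lambda_a$ vanishes identically, Lemma 2 applies to the vectors $\kappa_a(z_0)$ and $\tilde\kappa_1(z_0)$ at some small $z_0$. Choose regular $\beta_a\in O_a$ outside its exceptional set. Put $\psi_a(u)=\varphi(\beta_a+R_au)$ for $u\in\mathbb R^d$, where $R_a$ is chosen so that $D\psi_a(0)$ has range $\mathcal T(\beta_a)$. Define a matrix with $md$ columns by

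$$
A(z)v=\sum_a\big(D\psi_a(0)v_a\big)\otimes\lambda_a(z).
$$

Some minor of $A(z)$ of order $(m-1)d+1$ is nonzero at $z_0$. It is analytic in the unit disc and continuous on the closed disc, so its zeros on the circle have measure zero. We can therefore choose $\sigma>0$ such that the closed set

$$
Z_\sigma=\{|z|=1:\ A(z)\text{ has at most }(m-1)d\text{ singular values greater than }\sigma\}
$$

has normalized length less than $1/(2md)$.

*Step 3: counting degrees of freedom.* In this step, constants do not depend on $L$ or $\epsilon$. Consider sequences $u_s\in\mathbb R^{md}$ of period $L$, with norm $\|u\|^2=L^{-1}\sum_{s=0}^{L-1}|u_s|^2$. Let $F_L(u)$ be the left side of (A.4) for $s=0,\dots,L-1$, evaluated at $\xi_{a,s}=\psi_a(u_{a,s})$. We measure it in the same normalized norm.

The matrix $A_L=DF_L(0)$ is block circulant. Its singular values are those of the matrices $A(\zeta)$ with $\zeta^L=1$. For large $L$, at most $L/(2md)$ of these roots of unity lie in $Z_\sigma$. Let $\Pi$ be the orthogonal projection onto the right singular vectors of $A_L$ with singular value at most $\sigma$, including its kernel. Then

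$$
\operatorname{rank}\Pi\le(d-1)L+md\cdot\frac L{2md}=\big(d-\tfrac12\big)L.\tag{A.5}
$$

Let $Q=[-\delta,\delta]^{mdL}$. The $\psi_a$ are polynomials and the $\lambda_{a,h}$ are summable. Young's convolution inequality therefore gives, for $u,\bar u\in Q$,

$$
\|F_L(u)-F_L(\bar u)-A_L(u-\bar u)\|\le C\delta\|u-\bar u\|.
$$

Fix $\delta$ so small that $C\delta\le\sigma/2$ and $\beta_a+R_a[-\delta,\delta]^d\subset O_a$. Since $\sigma\|(I-\Pi)v\|\le\|A_Lv\|$, we obtain

$$
\tfrac\sigma2\|u-\bar u\|\le\|F_L(u)-F_L(\bar u)\|+\sigma\|\Pi(u-\bar u)\|.\tag{A.6}
$$

Given $0<\epsilon<1$, choose $\ell$ with $\sum_b\sum_{h>\ell}|\tilde\lambda_{b,h}|\le\epsilon$. By (A.4), $F_L(u)$ is determined to within $C\epsilon$ once the $\tilde\xi_{b,s}$ with $b\ge2$ and $s<L+\ell$ are known to within $\epsilon$. By (F1), the set $F_L(Q)$ is covered by $(C/\epsilon)^{(m-1)d(L+\ell)}$ sets of diameter $C\epsilon$. By (A.5), the bounded set $\Pi Q$ is covered by $(C/\epsilon)^{(d-1/2)L}$ sets of diameter $\epsilon$.

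By (A.6), intersecting the preimages of these two covers gives a cover of $Q$ by sets of diameter $C\epsilon$. Each lies in a Euclidean ball of radius $C\epsilon\sqrt L$ in dimension $mdL$, so its volume is at most $(C\epsilon)^{mdL}$. Hence

$$
(2\delta)^{mdL}\le(C/\epsilon)^{(m-1)d(L+\ell)+(d-1/2)L}\,(C\epsilon)^{mdL}.
$$

Take $L$-th roots and let $L\to\infty$ to get $(2\delta)^{md}\le C\epsilon^{1/2}$. This is false for small $\epsilon$, which proves the claim of Step 2.

*Step 4: conclusion.* By the claim and $\theta_{a,0}\ne0$, each nonzero $\tilde\theta_b(z)$ equals $c(z)\theta_a(z)$ for some $a$ and some real formal power series $c$. Suppose $c$ has two nonzero coefficients, and let the first two have indices $j<l$. Then

$$
\tilde\theta_{b,l}=c_j\theta_{a,l-j}+c_l\theta_{a,0},
$$

which contradicts (P2). So $\tilde\theta_b(z)=\alpha_bz^{j_b}\theta_{a(b)}(z)$ for scalars $\alpha_b$.

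Put $\mu_a=\sum_{b:\,a(b)=a}\alpha_b^2$. Equality of the autocovariances becomes

$$
\sum_a(1-\mu_a)\sum_h\theta_{a,h+s}\theta_{a,h}'=0,\qquad s\ge0.
$$

Taking limits as in Step 1 gives $\sum_a(1-\mu_a)\sum_h\xi_{a,h}\otimes\kappa_{a,h}=0$ for every array $\xi_{a,h}\in\varphi(O_a)$. Varying $\xi_{a,0}$ alone shows that $\mu_a=1$. There are only $m$ rival shocks, so $b\mapsto a(b)$ is a bijection and $\alpha_b=\pm1$. ∎

**Proof of Theorem 1(ii).** Choose $\beta^*_{a,0}$ so that every $n$ of the vectors $\varphi(\beta^*_{a,0})$ are independent. By (A.1), all $|S_i|>n$. Hence $(\delta_a)\mapsto\sum_a\delta_a\varphi(\beta^*_{a,0})'$ maps $\bigoplus_a\mathbb R^{B+i(a)}$ onto $\mathbb R^{n\times n}$. By Lemma 1 there are regular $\beta_a$, with local parametrizations $\psi_a$ as above, for which

$$
Av=\sum_a\big(D\psi_a(0)v_a\big)\varphi(\beta^*_{a,0})'
$$

is onto. Its kernel is nonzero because $md>n^2$.

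Consider the arrays with $\theta_{a,0}=w_0\varphi(\beta_{a,0})$ and $\theta_{a,h}=\eta w_h\psi_a(u_{a,h})$ for $h\ge1$. Let $\Omega$ be the set of their parameters $\omega$ with $|\beta_{a,0}-\beta^*_{a,0}|<\delta$ and $\sup_h|u_h|<\delta$. For $s\ge1$, put

$$
g_s=\frac{\Gamma_s}{\eta w_0w_s}=\sum_a\psi_a(u_{a,s})\varphi(\beta_{a,0})'+\eta\sum_a\sum_{h\ge1}\frac{w_{s+h}w_h}{w_sw_0}\psi_a(u_{a,s+h})\psi_a(u_{a,h})'.
$$

The map $u\mapsto g=(g_s)_{s\ge1}$ is smooth between $\ell^\infty$ spaces. On $\Omega$, its derivative differs from $(v_s)\mapsto(Av_s)$ by $O(\eta+\delta)$ in operator norm.

Let $Z$ be the space of bounded sequences in $(\ker A)^\perp$. Let $E$ be the space of sequences in $\ker A$ that vanish for $s>n^2+1$, so that $\dim E>n^2$. For small $\eta,\delta>0$, the restriction $D_ug|_Z$ is invertible by a uniformly convergent Neumann series. By the implicit function theorem, the points of $\omega+(E\oplus Z)$ with the same $g$ as $\omega$ form, near $\omega$, a manifold $\mathcal M_\omega$ of dimension $\dim E$. The derivative of $\Gamma_0$ along it is

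$$
e\mapsto D_u\Gamma_0\big(e-(D_ug|_Z)^{-1}D_ug\,e\big),\qquad e\in E.\tag{A.7}
$$

The entries of this finite matrix are continuous under coordinatewise convergence in $\Omega$. Indeed, each term of the Neumann series has this property, by dominated convergence and summability of $w$. The set $\Omega^*$ where (A.7) has its largest rank is therefore open in the product topology. In particular, it contains a nonempty subset of $\Omega$ defined by restricting finitely many coordinates to small balls.

This subset carries a diffuse distribution. By the constant rank theorem, $\varphi$ maps a small ball around $\beta_a+R_au$ into the image under $\psi_a$ of a small ball around $u$. The factor $\eta$ is absorbed by $\eta\varphi(\beta)=\varphi(\eta^{1/N}\beta)$.

For $\omega\in\Omega^*$, the map $\Gamma_0$ has constant rank on $\mathcal M_\omega$ near $\omega$, and this rank is at most $n^2<\dim E$. So a curve through $\omega$ keeps both $\Gamma_0$ and $g$ fixed. The $\psi_a$ are embeddings near zero, so $\theta$ varies along the curve. Since $\theta$ has only countably many relabelings, it is not identified. ∎

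**Proof of Theorem 2.** For (ii), the parameter has dimension $md(q+1)\ge n^2(q+1)$. The autocovariances lie in a space of smaller dimension, $qn^2+n(n+1)/2$. The constant rank theorem gives fibers of positive dimension almost everywhere.

For (i), we verify the hypotheses of (F3). Let $Y$ be the closure of the set of autocovariance vectors of a single shock with complex profiles. It is an irreducible cone of dimension at most $(q+1)d$.

*Step 1: the Jacobian with $m+1$ shocks.* Use the design for $m+1$ shocks. By (3.1) and (A.1), $|S_i|\le n-d+1$ for all $i$, and at most $q$ shocks are assigned to any cell. Choose regular $\beta_{a,0}$ such that $\kappa_a=\varphi(\beta_{a,0})$ has the following properties:

1. the matrices $\kappa_a\kappa_a'$ are linearly independent;
2. for each $i$, the $\kappa_b$ with $b\in S_i$ are linearly independent;
3. for $a\in S_i$, their span meets $\mathcal T(\beta_{a,0})$ only in $\mathbb R\kappa_a$.

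Generic choices have these properties. For the first, the matrices $\kappa\kappa'$ span a space of dimension at least $\prod_kn_k(n_k+1)/2$. For the other two, the range of $\varphi$ spans $\mathbb R^n$ and $|S_i|-1\le n-d$.

Set $\theta_{a,0}=\kappa_a$. For $1\le h\le q$, set $\theta_{a,h}=\tau\chi_{a,h}x_{a,h}$, where $\tau$ and $\chi_{a,h}$ are nonzero scalars and $x_{a,h}=\varphi(\beta_{a,h})$ with $\beta_{a,h}$ regular. Consider tangent variations $\delta_{a,0}$ and $\tau\delta_{a,h}$, with $\delta_{a,h}\in\mathcal T(\beta_{a,h})$. Divide the variation of $\Gamma_s$ by $\tau$ for $s\ge1$. In the limit $\tau=0$, the equations for the kernel of the Jacobian are

$$
\sum_a(\delta_{a,0}\kappa_a'+\kappa_a\delta_{a,0}')=0,\qquad\sum_a(\delta_{a,s}\kappa_a'+\chi_{a,s}x_{a,s}\delta_{a,0}')=0\quad(1\le s\le q).\tag{A.8}
$$

Injectivity is an open condition, so it suffices to check it at a further limit. By Lemma 1, we may take $(x_{a,s},\mathcal T(\beta_{a,s}))=(e_{i(a)},\mathbb R^{B+i(a)})$. We take $\chi_{a,s}=1$ if $a$ is the $s$-th shock assigned to its cell, and $\chi_{a,s}=0$ otherwise.

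Fix $a$, and consider row $i(a)$ of (A.8) at the lag where $\chi_{a,s}=1$. It shows that $\delta_{a,0}\in\operatorname{span}\{\kappa_b:b\in S_{i(a)}\}$. Since $a\in S_{i(a)}$, property 3 gives $\delta_{a,0}=c_a\kappa_a$. The first equation in (A.8) and property 1 give $c_a=0$ for all $a$. Property 2, applied row by row, then gives $\delta_{a,s}=0$.

The Jacobian therefore has generic rank $(m+1)(q+1)d$. So $\dim Y=(q+1)d$, and the dimension hypothesis of (F3) holds.

*Step 2: the Gauss map.* For one shock, a generic $\theta(z)$ has degree $q$ and no common zero of its entries. This is an open condition, and it holds for $e_i+z^qe_j$ with $i\ne j$. Identify the autocovariances with $\theta(z)\theta(1/z)'$. At a general point of $Y$, every tangent vector has the form

$$
\delta(z)\theta(1/z)'+\theta(z)\delta(1/z)'.
$$

Suppose the point $\tilde\theta(z)\tilde\theta(1/z)'$ lies in this tangent space, with $\deg\tilde\theta\le q$. For every rational vector $v(z)$ with $v(z)'\theta(z)=0$, we get

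$$
\big(v(z)'\tilde\theta(z)\big)\big(v(1/z)'\tilde\theta(1/z)\big)=0.
$$

Hence $\tilde\theta=c\,\theta$ for a rational function $c$. It is a polynomial because the entries of $\theta$ have no common zero, and it is constant because $\deg\theta=q$.

A point of a cone lies in its own tangent space, so the Gauss map is generically injective. The same argument shows that the autocovariances of one generic shock determine it up to sign.

By (F3), the autocovariances of a generic model determine those of each of its $m$ shocks, and hence the shocks up to order and sign. The exceptional profiles lie in a proper algebraic set, whose real points have Lebesgue measure zero. ∎

For Theorem 3 we need one more lemma.

**Lemma 3.** *Let $\Psi$ be a homogeneous polynomial map of positive degree into $\mathbb R^{n\times n}$, with rational coefficients. Let $\mathcal K$ be the real algebraic closure of its range. Put $X(z)=\sum_h\Psi(b_h)z^h$, where the coordinates of $b_0,b_1,\dots$ are algebraically independent over $\mathbb Q$. Let $V(z)=\sum_{i\ge0}V_iz^i$ be a real rational matrix function such that all coefficients of $X(z)V(z)$ lie in $\mathcal K$. Then*

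$$
\sum_{i=0}^l\Psi(c_i)V_i\in\mathcal K\qquad\text{for all }l\text{ and all }c_0,\dots,c_l.
$$

*Proof.* The entries of the $V_i$ lie in a finitely generated field $\mathbb F$. Its transcendence degree is finite. So, for all but finitely many $h$, the coordinates of $b_h$ are algebraically independent over $\mathbb F(b_0,\dots,b_{h-1})$. For large $h$, the coordinates of $b_{h-l},\dots,b_h$ are thus algebraically independent over $\mathbb F'=\mathbb F(b_0,\dots,b_{h-l-1})$.

The coefficient of $z^h$ in $XV$ is $\sum_{i\le l}\Psi(b_{h-i})V_i+R$, where $R$ has entries in $\mathbb F'$. The set $\mathcal K$ is defined by polynomials with rational coefficients. They vanish at this matrix, so they vanish at $\sum_{i\le l}\Psi(c_i)V_i+R$ identically in the $c_i$. Scale all the $c_i$ by a factor tending to infinity. Since $\mathcal K$ is a closed cone, we may drop $R$. ∎

**Proof of Theorem 3.** Almost surely, the coordinates of the parameters are algebraically independent over $\mathbb Q$ and $\Theta_0$ is nonsingular. For a rival $\tilde\Theta$, put $U=\Theta^{-1}\tilde\Theta$. This function is meromorphic in a disc of radius greater than one and regular at zero. Equality of the autocovariances gives

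$$
U(z)U(1/z)'=I.\tag{A.9}
$$

This identity extends $U$ meromorphically to the Riemann sphere, so $U$ is rational.

(i) Apply Lemma 3 with $\mathcal K=\mathcal X^n$ and $V=U$. Suppose one column of $U(z)$ contains two nonzero Taylor coefficients, in the same entry or in different entries. Then the sum of any two points in the range of $\varphi$ lies in $\mathcal X$. So $\mathcal X$ is closed under addition and equals $\mathbb R^n$, contrary to $d<n$. Each column of $U$ therefore contains at most one monomial. By (A.9), $U$ is a signed permutation combined with delays.

(ii) Apply Lemma 3 with $\mathcal K$ the set of Kronecker products, $X=\Theta\Lambda^{-1}$ and $V=\Lambda U\tilde\Lambda^{-1}$. Taking one $\Psi(c_i)$ equal to $I$ and the others zero shows that each $V_i$ is a Kronecker product.

Suppose two of them are nonzero. By left multiplication in each mode, we can make every factor of the first nonzero only in row one, and every factor of the second nonzero only in row two. The sum of these two products is not a Kronecker product, which contradicts Lemma 3. Hence $V=z^jE$ with $E=\bigotimes_kE_k$, and $P=\Lambda^{-1}E\tilde\Lambda$ is orthogonal by (A.9). If $\Lambda=\tilde\Lambda=I$, then $\bigotimes_kE_kE_k'=I$, so the factors can be rescaled to be orthogonal.

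In general, $\Lambda^2=E\tilde\Lambda^2E'$. Fix a mode $k$, and let $\iota$ index the cells of the remaining modes. The corresponding $n_k\times n_k$ principal submatrices satisfy $\Lambda_\iota^2=E_kD_\iota E_k'$, with $D_\iota$ positive and diagonal. For a fixed $\iota_0$,

$$
\Lambda_\iota^2\Lambda_{\iota_0}^{-2}=E_kD_\iota D_{\iota_0}^{-1}E_k^{-1}.
$$

So each column of $E_k$ is a common eigenvector of the diagonal matrices on the left. If a column has two nonzero entries, the two corresponding slices of $\Lambda$ are proportional. When there are no proportional slices, each $E_k$ is thus a scaled permutation, and $P$ is a signed permutation.

Conversely, suppose two slices in mode $k$ are proportional. Let $P$ rotate the corresponding two coordinates of that mode by $\pi/4$. Then $\Lambda P\Lambda^{-1}$ is a Kronecker product, so $\Theta P$ has the form (3.2) and the same autocovariances as $\Theta$. It is not a relabeling, because $\Theta_0$ is nonsingular. ∎

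### A.3 Proofs for estimation and inference

**Proof of Proposition 1.** The feasible set is compact in $\ell^1$. The function

$$
\tilde\theta\mapsto\sum_s2^{-s}|\Gamma_s(\tilde\theta)-\Gamma_s(\theta)|
$$

is continuous on it and vanishes only at relabelings. At $\hat\theta$, it is at most $2\sum_s2^{-s}|\hat\Gamma_s-\Gamma_s(\theta)|$. Each $\mathbb E|\hat\Gamma_s-\Gamma_s(\theta)|$ is at most $2\mathbb E|y_t|^2$ and tends to zero by the ergodic theorem. So the bound tends to zero in mean, and compactness gives the result. ∎

**Proof of Theorem 4.** Almost every $\theta$ is identified, is a smooth point of $\mathcal C_{m,q}$, and satisfies the ordering and sign conventions strictly. Step 1 of the proof of Theorem 2, with one shock deleted, shows that $GJ$ has full column rank almost everywhere.

The map $\gamma$ is proper because $\operatorname{tr}\Gamma_0(\tilde\theta)=|\tilde\theta|^2$. Near $\gamma(\theta)$, the set $\gamma(\mathcal C_{m,q})$ is therefore an embedded manifold parametrized by a neighborhood of $\theta$. It follows that $\hat\theta$ is a smooth function of $\hat\gamma$ near $\gamma(\theta)$, with derivative $H$ at that point.

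The sample autocovariances are quadratic forms in $\theta_T$. Their coefficients are sample moments of the shocks, which do not depend on $\Delta$. The central limit theorem for finitely dependent sequences gives

$$
\sqrt T\big(\hat\gamma-\gamma(\theta)\big)=Z_T+G\Delta+o_p(1)
$$

uniformly over $|\Delta|\le c$. Here $Z_T$ does not depend on $\Delta$, and $Z_T\to_d\mathcal N(0,V)$. The delta method gives the first statement.

The asymptotic bias of $\sqrt T\,v'(\hat\theta-\theta_T)$ is at most $\bar b$ in absolute value, and $\hat\sigma$ and $\hat{\bar b}$ are uniformly consistent. Coverage follows because $\mathrm{cv}_\alpha$ is continuous and $\Pr(|\mathcal N(x,1)|\le t)$ decreases in $|x|$. ∎
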